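\documentclass[12pt,reqno]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Uniform-in-diffusivity mixing via energy estimates]
{An elementary proof of sharp uniform-in-diffusivity mixing in parallel shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a diffusing passive scalar in a periodic shear flow whose critical
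points have order at most $N$. We give a short proof of the theorem of Albritton
and Beekie that the $H^{-1}$ norm decays like
$\langle t\rangle^{-1/(N+1)}\exp(-c\kappa^{(N+1)/(N+3)}t)$, uniformly in small
diffusivity $\kappa$. The proof pairs the solution with a backward solution and
uses only integration by parts and the maximum principle. Enhanced dissipation
is a consequence of the argument and is not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A shear flow mixes a passive scalar by moving neighboring streamlines at
different speeds. With a small molecular diffusivity $\kappa>0$, the scalar
solves
\begin{equation}\label{eq:ad}
  \p_t f+b(y)\p_x f=\kappa\Delta f \, ,\qquad (x,y)\in\T^2 \, ,
\end{equation}
where $\T=\R/2\pi\Z$ and $b$ is the shear profile.

When $\kappa=0$, mixing reduces to the decay of the oscillatory integral
$\int e^{-itb}g\phi\,dy$, where $g$ is a Fourier mode of the initial datum and
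$\phi$ is an observable. Suppose that $b'$ vanishes to order at most $N$. One
writes
\begin{equation}\label{eq:split}
  1=(1-ab')+ab' \, ,
\end{equation}
where $a$ is $1/b'$ cut off at distance $\ell$ from the critical points. The
first piece contributes $O(\ell)$, and the second contributes
$O(t^{-1}\ell^{-N})$ after an integration by parts. The choice
$\ell=t^{-1/(N+1)}$ gives the optimal rate $t^{-1/(N+1)}$.

Albritton and Beekie \cite{AB} proved that this rate persists for $\kappa>0$,
multiplied by the exponential factor of enhanced dissipation. Their proof, and
the later ones of Liss and Luan \cite{LL}, replace $e^{-itb}$ by a
representation formula and import an enhanced dissipation theorem. We show that
both can be avoided.
\begin{enumerate}[leftmargin=*,label=(\Roman*)]
\item The splitting \eqref{eq:split} works directly on the PDE, because the
piece containing $ab'$ is a time derivative up to terms controlled by the energy
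identity.
\item The resulting estimate, tested on the solution itself, gives the
exponential factor.
\end{enumerate}

\subsection{Optimal mixing rates}

Our hypothesis is that of \cite[Assumption 1.1]{AB}.

\begin{assumption}\label{as:b}
For some integer $N\geq1$, the profile $b:\T\to\R$ belongs to $C^{N+2}$ and has
finitely many critical points. At each critical point $\gamma$, there is
$m\leq N$ with $b^{(m+1)}(\gamma)\neq0$.
\end{assumption}

Throughout, constants depend only on $b$ and $N$, including those implicit in
$\lesssim$ and $\approx$. The following is \cite[Theorem 1.2]{AB}.

\begin{theorem}\label{thm:main}
Let $b$ satisfy Assumption~\ref{as:b}. There exist $c,\kappa_0\in(0,1]$ with the
following property. If $\kappa\in(0,\kappa_0]$, $f^{\rm in}\in L^2_xH^1_y(\T^2)$,
and $\int_\T f^{\rm in}(x,y)\,dx=0$ for all $y$, then the solution of
\eqref{eq:ad} with datum $f^{\rm in}$ satisfies
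\begin{equation}\label{eq:main}
  \|f(t)\|_{L^2_xH^{-1}_y}\lesssim
  \langle t\rangle^{-\frac1{N+1}}e^{-c\kappa^{\frac{N+1}{N+3}}t}
  \|f^{\rm in}\|_{L^2_xH^1_y} \, ,\qquad t\geq0 \, .
\end{equation}
\end{theorem}

After rescaling, each Fourier mode in $x$ solves
\begin{equation}\label{eq:mode}
  \p_t u+ib(y)u=\eps\p_y^2u \, ,\qquad y\in\T \, .
\end{equation}
Let $S_t=S_t^\eps$ be the solution operator of \eqref{eq:mode}. We deduce
Theorem~\ref{thm:main} from a slightly stronger estimate, in which $W^{1,1}$
replaces $H^1$.

\begin{theorem}\label{thm:mode}
Let $b$ satisfy Assumption~\ref{as:b}. There exist $c,\eps_0\in(0,1]$ such that,
for all $\eps\in(0,\eps_0]$ and $g,\phi\in W^{1,1}(\T)$,
\begin{equation}\label{eq:modebound}
  \Big|\int_\T\phi\,S_tg\,dy\Big|\lesssim
  \langle t\rangle^{-\frac1{N+1}}e^{-c\eps^{\frac{N+1}{N+3}}t}
  \|g\|_{W^{1,1}}\|\phi\|_{W^{1,1}} \, ,\qquad t\geq0 \, .
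\end{equation}
\end{theorem}

The paper \cite{AB} also describes the slowest eigenfunctions when $N=1$. That
is a separate result, which we do not revisit.

\subsection{Comparison with existing literature}

Uniform mixing for monotone shears is due to Coti Zelati \cite{CZ}, who combined
hypocoercivity with a vector field commuting with the transport. The vector field
method was adapted in \cite{CZDG} to non-degenerate critical points on the
sphere, with a logarithmic loss and on a bounded time interval.

The proof of Theorem~\ref{thm:main} in \cite{AB} rests on pointwise bounds for
the resolvent kernel of $\eps\p_y^2-ib$ and on the $L^\infty$ enhanced
dissipation theorem of Gardner, Liss, and Mattingly \cite{GLM}. We borrow from
\cite{AB} the multiplier $a$, which is the coefficient of their ``good
derivative,'' the weight $\varrho$ below, and the idea of stopping the cut-off
scale at $\eps^{1/(N+3)}$. We use none of their estimates.

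The shortest previous proofs known to us are those of Liss and Luan \cite{LL},
for smooth $b$. They use the stochastic representation of the solution, study the
sublevel sets and monotonicity of the derivative of the random phase for typical
Brownian paths, and quote $L^2$ enhanced dissipation for late times. In
particular, they obtain \eqref{eq:modebound} without the exponential factor,
answering Question~(II) of \cite{AB}. That factor does not follow formally from
$L^2$ enhanced dissipation: the two results give the minimum of the algebraic and
exponential rates, whereas \eqref{eq:main} asserts their product.

Our key identity \eqref{eq:identity} is a bilinear relative of the positive
commutator identities in the conjugate operator method \cite{GNRS}, and of the
cross term in hypocoercivity \cite{BCZ}. Since it pairs a forward solution with
a backward one, it requires no estimates on second derivatives. The idea of
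deriving enhanced dissipation from mixing goes back to \cite{CKRZ} and was made
quantitative in \cite{CZDE,FI}. Our version, which reaches the sharp time scale,
ends with a differential inequality of the kind used by Nash \cite{Nash}. For
other proofs of sharp enhanced dissipation, see \cite{Wei,ABN,Vil,GLM}.

\subsection{Dimensional analysis}

Within distance $\ell$ of a critical point of order $N$, the shear needs time
$\ell^{-(N+1)}$ to create oscillations, while diffusion acts in time
$\ell^2/\eps$. These times agree at the length and time scales
\begin{equation}\label{eq:scales}
  h:=\eps^{\frac1{N+3}} \, ,\qquad
  T:=h^{-(N+1)}=\frac{h^2}{\eps}=\eps^{-\frac{N+1}{N+3}} \, .
\end{equation}
The inviscid argument should therefore survive at every scale $\ell\geq h$. This
is the content of Proposition~\ref{pr:mix}.

\section{Mixing via energy estimates}

Let $\eps\in(0,1]$. Primes denote $y$-derivatives, $\int$ denotes
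$\int_\T\,dy$, and $\|\cdot\|_p$ is the $L^p(\T)$ norm. The operator
$\eps\p_y^2-ib$ is a bounded perturbation of $\eps\p_y^2$ on $H^j(\T)$ for
$j\leq3$. Hence, for $g\in H^3$, the solution $S_tg$ belongs to
$C_tH^3\cap C^1_tH^1$, which justifies all the calculations below. No constant
will depend on the $H^3$ norm.

Let $d(y)$ be the distance from $y$ to the set of critical points. For
$\ell\in(0,1]$, set $\varrho:=\ell+d$. Then $|\varrho'|\leq1$ a.e., and
\begin{equation}\label{eq:rho}
  \int\varrho^{-p}\lesssim_p\int_0^\infty(\ell+r)^{-p}\,dr\lesssim_p\ell^{1-p} \, ,
  \qquad p>1 \, .
\end{equation}

\subsection{Basic bounds}

\begin{lemma}[Energy bounds]\label{lem:energy}
Let $g\in H^3$ and $u(s)=S_sg$. Then
\begin{equation}\label{eq:basic}
  \|u(s)\|_\infty\leq\|g\|_\infty \, ,\qquad
  \frac{d}{ds}\|u\|_2^2=-2\eps\|u'\|_2^2 \, ,
\end{equation}
and, for all $t\geq0$ and $\ell\in(0,1]$,
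\begin{equation}\label{eq:weighted}
  \eps\int_0^t\!\!\int\varrho^{-N-1}|u'|^2\,ds
  \lesssim\big(\ell^{-N}+\eps t\,\ell^{-N-2}\big)\|g\|_\infty^2 \, .
\end{equation}
\end{lemma}

\begin{proof}
Since $b$ is real,
\[
  (\p_s-\eps\p_y^2)|u|^2=-2\eps|u'|^2 \, .
\]
The maximum principle and integration in $y$ give \eqref{eq:basic}. Integrating
instead against $w=\varrho^{-N-1}$ gives
\[
  \frac{d}{ds}\int w|u|^2+2\eps\int w|u'|^2
  =-2\eps\operatorname{Re}\int w'\,\bar u\,u'
  \leq\eps\int w|u'|^2+\eps\|g\|_\infty^2\int\frac{|w'|^2}{w} \, .
\]
Since $|w'|^2/w\lesssim\varrho^{-N-3}$, integration in time and \eqref{eq:rho}
yield \eqref{eq:weighted}.
\end{proof}

\begin{lemma}[The multiplier]\label{lem:a}
For each $\ell\in(0,1]$, there exists $a\in C^2(\T)$ such that
\begin{equation}\label{eq:a}
  \|1-ab'\|_1\lesssim\ell \, ,\qquad
  |a^{(j)}|\lesssim\varrho^{-N-j} \, ,\quad j=0,1,2 \, .
\end{equation}
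\end{lemma}

\begin{proof}
Near a critical point of order $m\leq N$, Taylor's theorem gives
$|b'|\approx d^m$, $|b''|\lesssim d^{m-1}$, and $|b'''|\lesssim d^{m-2}$.
Elsewhere, $|b'|$ is bounded below. Thus $|b'|\gtrsim d^N$ and
$d|b''|+d^2|b'''|\lesssim|b'|$ on $\T$, so that
$|(1/b')^{(j)}|\lesssim d^{-N-j}$ for $j=0,1,2$.

Fix $\sigma\in(0,1)$ smaller than half the distance between any two critical
points. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\sigma/2]$ and
$\chi=1$ on $[\sigma,\infty)$, and set $a:=\chi(d/\ell)/b'$. The function
$\chi(d/\ell)$ is smooth, equals $1$ where $d\geq\ell$, and has $j$th derivative
$O(\varrho^{-j})$. On its support, $d\approx\varrho$. Both bounds in
\eqref{eq:a} follow.
\end{proof}

\subsection{Overview of the proof}

We measure data and observables in the norm
\[
  [g]_\ell:=\|g\|_\infty+\int\frac{\ell}{\varrho}\,|g'| \, .
\]
We have $\ell/\varrho\leq1$ and, by \eqref{eq:rho},
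$\|\ell/\varrho\|_2^2\lesssim\ell$. Together with the elementary inequality
$\|g\|_\infty^2\lesssim\|g\|_2^2+\|g\|_2\|g'\|_2$, this gives
\begin{equation}\label{eq:norm}
  [g]_\ell\lesssim\|g\|_{W^{1,1}} \, ,\qquad
  [g]_\ell^2\lesssim\|g\|_2^2+\|g\|_2\|g'\|_2+\ell\|g'\|_2^2 \, .
\end{equation}

The proof has two steps. The first is the inviscid estimate, at any scale above
the viscous scale $h$ from \eqref{eq:scales}.

\begin{proposition}[Mixing]\label{pr:mix}
Let $h\leq\ell\leq1$ and $t\geq\ell^{-(N+1)}$. Then, for all $g,\phi\in H^3$,
\begin{equation}\label{eq:mix}
  \Big|\int\phi\,S_tg\Big|\lesssim\ell\,[g]_\ell\,[\phi]_\ell \, .
\end{equation}
\end{proposition}

The second says that the norm $[\,\cdot\,]_h$ is halved within a time $O(T)$.

\begin{proposition}[Decay]\label{pr:half}
There exist $A\geq1$ and $\eps_0\in(0,1]$ such that, for all
$\eps\in(0,\eps_0]$ and $g\in H^3$, there is a time $s\in[0,AT]$ with
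$[S_sg]_h\leq\frac12[g]_h$.
\end{proposition}

For $t\leq T$, the first step suffices. For $t\geq T$, we iterate the second
step and apply the first on the remaining time interval, so that the two gains
multiply.

\subsection{Proof of Proposition~\ref{pr:mix}}

Normalize $[g]_\ell=[\phi]_\ell=1$. The hypotheses on $\ell$ and $t$ give
\begin{equation}\label{eq:hyp}
  \ell^{-N}\leq t\ell \, ,\qquad \eps t\,\ell^{-N-2}\leq t\ell \, .
\end{equation}
For $s\in[0,t]$, let $u(s)=S_sg$ and $v(s)=S_{t-s}\phi$. Then $|u|,|v|\leq1$ by
\eqref{eq:basic}, and
\[
  \p_su=\eps u''-ibu \, ,\qquad \p_sv=-\eps v''+ibv \, .
\]
Hence $\int uv$ is independent of $s$ and equals $\int\phi\,S_tg$. Let $a$ be
the multiplier from Lemma~\ref{lem:a}. Since $\p_su'=\eps u'''-ibu'-ib'u$, two
integrations by parts give
\begin{equation}\label{eq:identity}
\begin{aligned}
  \frac{d}{ds}\int a\,u'v
  &=-i\int ab'\,uv+\eps\int a\,(u'''v-u'v'')\\
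  &=-i\int ab'\,uv+\eps\int u'\,(2a'v'+a''v) \, .
\end{aligned}
\end{equation}
We insert \eqref{eq:split} into $\int uv$, integrate over $s\in[0,t]$, and use
\eqref{eq:identity}:
\begin{equation}\label{eq:three}
\begin{aligned}
  t\int\phi\,S_tg
  &=\int_0^t\!\!\int(1-ab')\,uv\,ds
   +i\int a\,u'v\,\Big|_{s=0}^{s=t}\\
  &\quad-i\eps\int_0^t\!\!\int u'\,(2a'v'+a''v)\,ds \, .
\end{aligned}
\end{equation}
It remains to show that each of the three terms is $O(t\ell)$.

\smallskip
\emph{Inner term.} The first term is at most $t\|1-ab'\|_1\lesssim t\ell$.

\smallskip
\emph{Endpoint terms.} Since $N\geq1$, we have
$|a|\lesssim\varrho^{-N}\leq\ell^{-N}(\ell/\varrho)$. At $s=0$,
\[
  \Big|\int a\,g'\,v(0)\Big|\leq\int|a||g'|\lesssim\ell^{-N} \, .
\]
At $s=t$, we integrate by parts and use \eqref{eq:rho}:
\[
  \Big|\int a\,u'(t)\,\phi\Big|=\Big|\int u(t)\,(a'\phi+a\phi')\Big|
  \leq\int|a'|+\int|a||\phi'|\lesssim\ell^{-N} \, .
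\]
Both are $O(t\ell)$ by \eqref{eq:hyp}.

\smallskip
\emph{Viscous term.} By \eqref{eq:a} and Young's inequality,
\[
  |u'\,(2a'v'+a''v)|\lesssim\varrho^{-N-1}\big(|u'|^2+|v'|^2\big)+\varrho^{-N-3} \, .
\]
We apply \eqref{eq:weighted} to $g$ and to $\phi$, and \eqref{eq:rho} to
$\varrho^{-N-3}$. This bounds the last term of \eqref{eq:three} by a constant
times $\ell^{-N}+\eps t\,\ell^{-N-2}$, which is $O(t\ell)$ by \eqref{eq:hyp}.
\qed

\subsection{Proof of Proposition~\ref{pr:half}}

Write $[\,\cdot\,]=[\,\cdot\,]_h$, normalize $[g]=1$, and let $u(s)=S_sg$.
Suppose that $[u(s)]>1/2$ for all $s\in[T,AT]$. We show that this is impossible
for large $A$. The constants below do not depend on $A$.

For $s\in[T,AT]$, Proposition~\ref{pr:mix} with $\ell=h$, $t=s$, and
$\phi=\overline{u(s)}$ gives
\begin{equation}\label{eq:self}
  \|u\|_2^2\lesssim h\,[u]\lesssim h\,[u]^2 \, .
\end{equation}
Substituting this into the second inequality in \eqref{eq:norm}, we find
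\[
  [u]^2\lesssim h\,[u]^2+h^{1/2}[u]\,\|u'\|_2+h\|u'\|_2^2 \, .
\]
We choose $\eps_0$, and hence $h$, small enough to absorb the first term on the
right. Young's inequality then yields
\begin{equation}\label{eq:lower}
  [u]^2\lesssim h\|u'\|_2^2 \, .
\end{equation}
Let $E:=1+h^{-1}\|u\|_2^2$. By $[u]>1/2$ and the first inequality in
\eqref{eq:self}, we have $E\lesssim[u]$. Therefore \eqref{eq:basic},
\eqref{eq:lower}, and $\eps=h^2/T$ give, for some $c_1>0$,
\[
  \frac{dE}{ds}=-\frac2T\,h\|u'\|_2^2\leq-\frac{c_1}{T}E^2
  \qquad\text{on }[T,AT] \, .
\]
Thus $1/E$ increases by at least $c_1(A-1)$ on this interval. Since
$0<1/E\leq1$, this is a contradiction for $A=2+1/c_1$. \qed

\subsection{Proof of Theorems~\ref{thm:mode} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:mode}]
By \eqref{eq:basic}, $S_t$ is a contraction on $L^2$. By density, we may
therefore assume that $g,\phi\in H^3$.

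For $t\leq T$, the exponential factor in \eqref{eq:modebound} is comparable
to~$1$. If $t\leq1$, the estimate follows from \eqref{eq:basic}. If
$1\leq t\leq T$, it follows from \eqref{eq:norm} and Proposition~\ref{pr:mix}
with $\ell=t^{-1/(N+1)}\in[h,1]$.

For $t\geq T$, let $n=\lfloor(t-T)/(AT)\rfloor$, so that $n\geq t/(AT)-2$.
Applying Proposition~\ref{pr:half} $n$ times, we find $s\leq nAT\leq t-T$ with
$[S_sg]_h\leq2^{-n}[g]_h$. Since $t-s\geq T$, Proposition~\ref{pr:mix} with
$\ell=h$ gives
\begin{equation}\label{eq:late}
  \Big|\int\phi\,S_tg\Big|=\Big|\int\phi\,S_{t-s}(S_sg)\Big|
  \lesssim h\,2^{-\frac{t}{AT}}\,[g]_h\,[\phi]_h \, .
\end{equation}
Finally, since $\log2>1/2$,
\[
  h\,2^{-\frac t{AT}}
  =t^{-\frac1{N+1}}\Big(\frac tT\Big)^{\frac1{N+1}}2^{-\frac t{AT}}
  \lesssim t^{-\frac1{N+1}}e^{-\frac t{2AT}} \, .
\]
With \eqref{eq:norm}, this proves \eqref{eq:modebound} for $c=1/(2A)$.
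\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa_0=\eps_0$ and write $f=\sum_{k\neq0}f_k(t,y)e^{ikx}$. For $k\geq1$,
\[
  f_k(t)=e^{-\kappa k^2t}\,S^{\kappa/k}_{kt}f_k^{\rm in} \, .
\]
For $k\leq-1$, the same formula holds for $\overline{f_k}$ with $|k|$ in place
of $k$. Since $H^1(\T)\subset W^{1,1}(\T)$, Theorem~\ref{thm:mode} with
$\eps=\kappa/|k|$ and duality give
\[
  \|f_k(t)\|_{H^{-1}}\lesssim\langle kt\rangle^{-\frac1{N+1}}
  e^{-c\kappa^{\frac{N+1}{N+3}}|k|^{\frac2{N+3}}t}\,\|f_k^{\rm in}\|_{H^1} \, .
\]
Using $|k|\geq1$, squaring, and summing in $k$, we obtain \eqref{eq:main}.
\end{proof}

\begin{remark}[Enhanced dissipation]
The usual $L^2$ estimate also follows. Let $g,\phi\in H^3$ have unit $L^2$ norm.
By \eqref{eq:basic}, there is $s\leq T$ with $\|(S_sg)'\|_2\leq1/h$, and then
$[S_sg]_h^2\lesssim1/h$ by \eqref{eq:norm}. Choose $r\leq T$ in the same way for
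$\phi$. For $t\geq3T$, we apply \eqref{eq:late} to
$\int\phi\,S_tg=\int(S_r\phi)\,S_{t-r-s}(S_sg)$ and obtain
$\|S_t\|_{L^2\to L^2}\lesssim2^{-t/(AT)}$. For $t\leq3T$, this bound is
immediate from \eqref{eq:basic}.
\end{remark}

\section{Future questions}

The proof uses no formula for the solution, which suggests two directions that
we have not pursued.
\begin{enumerate}[leftmargin=*,label=(\Roman*)]
\item Can \eqref{eq:identity}, with a weight in the multiplier, give the
localized mixing estimate asked for in Question~(I) of \cite{AB}?
\item Does the argument extend to the sphere, with $\nabla b/|\nabla b|^2$ in
place of $1/b'$, and remove the logarithmic loss in \cite{CZDG}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AB} D.~Albritton and R.~Beekie.
Sharp uniform-in-diffusivity mixing rates for passive scalars in parallel shear
flows. arXiv:2511.18536, 2025.

\bibitem{ABN} D.~Albritton, R.~Beekie, and M.~Novack.
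Enhanced dissipation and H\"ormander's hypoellipticity.
\emph{J. Funct. Anal.}, 283:109522, 2022.

\bibitem{BCZ} J.~Bedrossian and M.~Coti Zelati.
Enhanced dissipation, hypoellipticity, and anomalous small noise inviscid limits
in shear flows. \emph{Arch. Ration. Mech. Anal.}, 224:1161--1204, 2017.

\bibitem{CKRZ} P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v{s}.
Diffusion and mixing in fluid flow. \emph{Ann. of Math.}, 168:643--674, 2008.

\bibitem{CZ} M.~Coti Zelati.
Stable mixing estimates in the infinite P\'eclet number limit.
\emph{J. Funct. Anal.}, 279:108562, 2020.

\bibitem{CZDE} M.~Coti Zelati, M.~G. Delgadino, and T.~M. Elgindi.
On the relation between enhanced dissipation timescales and mixing rates.
\emph{Comm. Pure Appl. Math.}, 73:1205--1244, 2020.

\bibitem{CZDG} M.~Coti Zelati, H.~Dietert, and D.~G\'erard-Varet.
Orientation mixing in active suspensions. \emph{Ann. PDE}, 9:20, 2023.

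\bibitem{FI} Y.~Feng and G.~Iyer.
Dissipation enhancement by mixing. \emph{Nonlinearity}, 32:1810--1851, 2019.

\bibitem{GLM} V.~Gardner, K.~L. Liss, and J.~C. Mattingly.
A pathwise approach to the enhanced dissipation of passive scalars advected by
shear flows. arXiv:2410.05657, 2024.

\bibitem{GNRS} E.~Grenier, T.~T. Nguyen, F.~Rousset, and A.~Soffer.
Linear inviscid damping and enhanced viscous dissipation of shear flows by using
the conjugate operator method. \emph{J. Funct. Anal.}, 278:108339, 2020.

\bibitem{LL} K.~L. Liss and K.~Luan.
Uniform-in-diffusivity mixing by shear flows: stochastic and dynamical
perspectives. arXiv:2603.09238, 2026.

\bibitem{Nash} J.~Nash.
Continuity of solutions of parabolic and elliptic equations.
\emph{Amer. J. Math.}, 80:931--954, 1958.

\bibitem{Vil} D.~Villringer.
Enhanced dissipation via the Malliavin calculus. arXiv:2405.12787, 2024.

\bibitem{Wei} D.~Wei.
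Diffusion and mixing in fluid flow via the resolvent estimate.
\emph{Sci. China Math.}, 64:507--518, 2021.

\end{thebibliography}

\end{document}
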